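# Hard-edge universality for Hermitised matrix products, and a resolution of Kieburg's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kieburg computed the hard-edge kernel of $GAG^*$ when $G$ is a Pólya ensemble and $A$ is a shifted GUE matrix. We prove that the same process appears when $G$ is any finite product of Pólya ensembles and i.i.d. matrices with four moments, and $A$ is a shifted Wigner matrix. More generally, we treat an arbitrary independent Hermitian $A$ and give a necessary and sufficient condition for Kieburg's limit. His conjecture that only the global Green function of $A$ matters is false.

## 1. Introduction

Let $G_n$ be a complex $n\times n$ random matrix and $A_n$ an independent Hermitian matrix. We study the eigenvalues of order one of
$$X_n=G_nA_nG_n^*.$$

### Previous results

For products of Ginibre matrices, the limit was found by Kuijlaars and Zhang [KZ] for $A_n=nI$, by Forrester, Ipsen and Liu [FIL] for the GUE, and by Liu [L] for the GUE with a source.

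Kieburg [K] took a Pólya ensemble $G_n$, under analytic assumptions on its weight, and $A_n=H_n-nx$ with $H_n$ a GUE matrix of entry variance $n$. He found the pointwise limit of the correlation kernel. He conjectured that the same formula holds for every polynomial ensemble $A_n$ whose limiting Green function is finite and nonzero at the origin. Later work on such ensembles [FL, Al, CZ] stays within exactly solvable models, and I know of no resolution of the conjecture.

For non-invariant matrices, Tao and Vu [TV1] proved hard-edge universality for one i.i.d. matrix with sufficiently many moments and $A_n=nI$. Vianna [V] treats the complex eigenvalues of a ratio of two i.i.d. matrices. One i.i.d. matrix times a deterministic matrix corresponds to $A_n>0$. For this case [LP] gives lower-tail bounds; see also [H], whose text I have not seen. I claim no priority for that special case. I know of no earlier hard-edge limit theorem for a general i.i.d. factor with indefinite $A_n$, or for a product of several general i.i.d. factors.

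### The model

We allow two types of factor. Each has a *weight* $\mu$, a probability measure on $(0,\infty)$.

**(I)** The entries are i.i.d. copies of a fixed $\xi$ with $\mathbb E\xi=\mathbb E\xi^2=0$, $\mathbb E|\xi|^2=1$ and $\mathbb E|\xi|^4<\infty$. The weight is $e^{-\lambda}d\lambda$.

**(P)** The matrix is a Pólya ensemble. That is, it is bi-unitarily invariant and its squared singular values have density proportional to
$$\Delta(\lambda)\det[(-\lambda_i\partial_{\lambda_i})^{j-1}\omega_n(\lambda_i)]_{i,j=1}^n,\qquad \Delta(\lambda)=\prod_{i<j}(\lambda_j-\lambda_i).$$
As usual, the functions in the determinant have absolute moments of orders $0,\dots,n-1$. We normalise $\int\omega_n=1$. We assume that $\omega_n\,d\lambda\to\mu$ weakly and that $\limsup_n\int\lambda^j\omega_n\,d\lambda<\infty$ for every $j\ge0$.

Call $G_n$ *admissible with weight $\mu$* if it is a product of a fixed number of independent factors of these types, and $\mu$ is the multiplicative convolution of their weights.

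Kieburg's Assumptions 2.2 imply (P). They give convergence of the Mellin transforms, bounded moments, and a first moment bounded below. Hence a fixed compact subset of $(0,\infty)$ keeps mass bounded below. The density of $\log\lambda$ is log-concave [FKK], so tightness and weak convergence follow. Condition (P) is strictly weaker: it includes the rescaled inverse Ginibre ensemble, with $\mu=\delta_1$.

### Results

Put $\phi_A(z)=\det(1-zA^{-1})$. We say that $A_n$ *converges at the origin* if it is invertible with probability tending to one and $\phi_{A_n}$ converges in law, in the topology of locally uniform convergence. By Hurwitz's theorem, the eigenvalue point process then converges in law, in the vague topology, to the zeros of the limit.

**Theorem 1 (universality).** *Let $G_n$ be admissible with weight $\mu$. Let $A_n$ be any independent Hermitian matrices that converge at the origin. Then $X_n$ converges at the origin. Its limit law depends only on $\mu$ and on the limit law of $\phi_{A_n}$.*

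The limit is described by (7) below. To state when it is Kieburg's process, set
$$m(z)=\int\lambda^z\mu(d\lambda),\qquad J(u)=\sum_{j\ge0}\frac{(-u)^j}{j!\,m(j)},\qquad Q(u)=\int e^{u/\lambda}\frac{\mu(d\lambda)}{\lambda}\quad(\operatorname{Re}u<0).$$
We show that $Q$ continues analytically to $\mathbb C\setminus[0,\infty)$, and across $(0,\infty)$ from either side. For $\operatorname{Im}\tau>0$ and $x,y\in\mathbb R^*=\mathbb R\setminus\{0\}$, define
$$K_{\mu,\tau}(x,y)=\frac1{2\pi i}\int_{\bar\tau}^{\tau}J(xt)\,Q(yt)\,dt. \tag{1}$$
The path is the arc of $|t|=|\tau|$ through $-\operatorname{sgn}(y)|\tau|$. For real $\tau\ne0$, take the limit from $\operatorname{Im}\tau>0$.

This is the kernel of [K], where $J=J\omega^{(\infty)}$ and $Q(u)=K\omega^{(\infty)}(iu)$. His two terms arise by deforming the arc into the segment $[\bar\tau,\tau]$ and, when $y\operatorname{Re}\tau>0$, the two sides of the segment from $0$ to $\operatorname{Re}\tau$.

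We say that $A_n$ satisfies $(\mathrm S_\tau)$ if both of the following hold.

* **(S1)** Its eigenvalue process converges in law to the sine process of density $\operatorname{Im}\tau/\pi$. For real $\tau$ this means the empty process.
* **(S2)** For every $\varepsilon>0$, $\ \lim_{R\to\infty}\limsup_n\mathbb P\big(|\operatorname{tr}(A_n-iR)^{-1}-\tau|>\varepsilon\big)=0$.

**Theorem 2 (domain of attraction).** *Let $G_n$ be admissible with weight $\mu$, and let $\tau\neq0$ with $\operatorname{Im}\tau\ge0$. There is a random entire function $\Phi_{\mu,\tau}$ whose zeros form the determinantal process with kernel $K_{\mu,\tau}$, with the following property. For arbitrary independent Hermitian $A_n$, consider the statements:*

*(a) $A_n$ satisfies $(\mathrm S_\tau)$.*

*(b) $X_n$ converges at the origin to $\Phi_{\mu,\tau}$.*

*(c) The eigenvalue process of $X_n$ on $\mathbb R$ converges in law to the determinantal process with kernel $K_{\mu,\tau}$.*

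*Then (a) $\Leftrightarrow$ (b) $\Rightarrow$ (c). If at least one factor is of type (I), for example a Ginibre matrix, then all three are equivalent.*

By a *Wigner matrix* $W_n$ we mean a Hermitian matrix with independent entries on and above the diagonal. The diagonal entries are i.i.d. of variance $1$. The off-diagonal real and imaginary parts are i.i.d. of variance $1/2$. Both laws are fixed, centred and subgaussian.

**Corollary 3.** *(i) Let $G_n$ be admissible and $A_n=\sqrt n\,W_n-nx$, with any fixed $x\in\mathbb R$. Then (b) and (c) hold with $\tau=\int\rho_{sc}(v)(v-x-i0)^{-1}dv$, where $\rho_{sc}$ is the semicircle density on $[-2,2]$.*

*(ii) If $G_n$ is a product of independent factors of type (I), the eigenvalue process of $nG_nG_n^*$ converges to the Meijer G-kernel process found in [KZ] for square Ginibre factors.*

**Theorem 4.** *Kieburg's conjecture is false. There are a Pólya ensemble $G_n$ satisfying his assumptions, and a polynomial ensemble $A_n$ with $A_n/n$ obeying the semicircle law, for which the kernel of $X_n$ does not converge pointwise to the conjectured kernel $K_{\mu,i}$.*

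The model of [K] is the case of Corollary 3(i) with one Pólya factor and Gaussian $W_n$. Our limits are in law, whereas [K] proves pointwise convergence of kernels. In our generality there is no kernel at finite $n$, and the entries may be discrete.

### Method

The main new tool is Proposition 6. It says that compressing a Hermitian matrix onto the orthogonal complement of i.i.d. vectors nearly conserves its rescaled power sums. We combine this with two known ideas. One is the relation between corners and extreme eigenvalues [OV, BO, As]. The other is Tao and Vu's sampling of the inverse matrix, followed by a central limit theorem [TV1].

## 2. A compression estimate

We write $\|\cdot\|$ and $\|\cdot\|_2$ for the operator and Hilbert–Schmidt norms, and $G^{-*}=(G^{-1})^*$. The upper left $k\times k$ corner of $B$ is $B_{[k]}$, and $E_k$ consists of the first $k$ columns of the identity. "Invariant" means invariant in law under unitary conjugation. An inverse that fails to exist on an event of vanishing probability is replaced there by the identity. Constants $c,C>0$ do not depend on $n$ or $k$, and $O_P(1)$ denotes a tight sequence.

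For Hermitian $B$, put
$$\|B\|_\star=\big((\operatorname{tr}B)^2+\operatorname{tr}B^2\big)^{1/2},\qquad \mathbf p(B)=(\operatorname{tr}B^p)_{p\ge1},\qquad \psi_B(z)=\det(1-zB).$$
Then
$$|\operatorname{tr}B^p|\le\|B\|_\star^p,\qquad |\operatorname{tr}B^p-\operatorname{tr}\tilde B^p|\le p\|B-\tilde B\|_\star\max(\|B\|_\star,\|\tilde B\|_\star)^{p-1}. \tag{2}$$
From $|1-w|\le e^{-\operatorname{Re}w+|w|^2/2}$ we get $|\psi_B(z)|\le\exp(|z|\|B\|_\star+|z|^2\|B\|_\star^2/2)$. Also $\mathbf p(B)$ is a continuous injective function of $\psi_B$.

Hence $\psi_{B_n}$ is tight if and only if $\|B_n\|_\star$ is tight. It converges in law if and only if $\mathbf p(B_n)$ does so in $\mathbb R^{\mathbb N}$. In that case we call $B_n$ *convergent*. Theorem 1 concerns the map $B\mapsto G^{-*}BG^{-1}$, applied to $B=A^{-1}$.

Let $g^*$ be a row of a matrix of type (I).

**Lemma 5.** *Let $P$ be an orthogonal projection of rank $k\geq1$. Put $\beta=\|Pg\|^2$ and $v=Pg/\|Pg\|$. If $Pg=0$, let $v$ be a unit vector chosen measurably in the range of $P$.*

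*(i) $\mathbb P(\beta\le ck)\le e^{-ck}$.*

*(ii) If $t\ge1$ and $\max_jP_{jj}\le t^{-2}$, then $\mathbb P(\beta\le1/t)\le(C/t)^k$.*

*(iii) If $T=PTP$ is Hermitian and $\|T\|_2\le1$, then*
$$|\mathbb E\,v^*Tv-k^{-1}\operatorname{tr}T|\le Ck^{-3/2},\qquad \mathbb E(v^*Tv-k^{-1}\operatorname{tr}T)^2\le Ck^{-2}.$$

*Proof.* For (i) and (ii) we use a Fourier argument in the spirit of [RV]. The geometric Brascamp–Lieb inequality [Ba] has the following Gaussian form. If orthogonal projections $\Pi_j$ satisfy $\sum c_j\Pi_j=I$ with $c_j>0$, and $\gamma$ is standard Gaussian, then for $f_j\ge0$,
$$\mathbb E\prod_j f_j(\Pi_j\gamma)^{c_j}\le\prod_j(\mathbb Ef_j(\Pi_j\gamma))^{c_j}.$$

Let $h(w)=|\mathbb Ee^{2i\operatorname{Re}(\xi w)}|$. Since $h(w)=1-|w|^2+o(|w|^2)$, there is $r>0$ with $h(w)\le e^{-|w|^2/2}$ for $|w|\le r$.

Let $\gamma$ be a standard complex Gaussian vector in the range of $P$. Put $c_j=P_{jj}$ and $\delta=\max c_j$, and omit indices with $c_j=0$. The unit vectors $u_j=Pe_j/\sqrt{c_j}$ satisfy $\sum c_ju_ju_j^*=P$, and $\sum c_j=k$. With $\zeta$ a standard complex Gaussian scalar,
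$$\mathbb Ee^{-t\beta}=\mathbb Ee^{2i\sqrt t\operatorname{Re}(g^*\gamma)}\le\mathbb E\prod_jh(\sqrt{tc_j}\,u_j^*\gamma)\le\prod_j\Big(\mathbb E\,h(\sqrt{tc_j}\,\zeta)^{1/c_j}\Big)^{c_j}\le\Big(\frac1{1+t/2}+e^{-r^2/(t\delta)}\Big)^k .$$
The last step splits according to whether $tc_j|\zeta|^2\le r^2$.

Since $\delta\le1$, the base is bounded by a constant less than one for a small fixed $t$. Markov's inequality gives (i). If $\delta\le t^{-2}$, the base is at most $C/t$, which gives (ii).

For (iii), subtract $k^{-1}(\operatorname{tr}T)P$ from $T$. This does not increase $\|T\|_2$, so we may assume $\operatorname{tr}T=0$. Put $\alpha=g^*Tg$. Then $\mathbb E\alpha=0$, and the fourth moment gives $\mathbb E\alpha^2\le C$ and $\mathbb E(\beta-k)^2\le Ck$. On $\{\beta>ck\}$,
$$|v^*Tv|\le\frac{|\alpha|}{ck},\qquad \Big|v^*Tv-\frac\alpha k\Big|\le\frac{|\alpha||\beta-k|}{ck^2}.$$
On the complement use $|v^*Tv|\le1$ and (i). Cauchy–Schwarz finishes the proof. ∎

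Let $G$ be of type (I), with rows $g_1^*,\dots,g_n^*$. Set $P_n=I$ and $P_{k-1}=P_k-v_kv_k^*$, where $v_k$ is the vector of Lemma 5 for $(P_k,g_k)$. Thus $P_k$ has rank $k$, depends only on $g_{k+1},\dots,g_n$, and annihilates these vectors.

**Proposition 6.** *Let $B$ be deterministic and Hermitian, and put $M_k=\frac nkP_kBP_k$. For all $1\le k\le n$ and all integers $p,q\ge1$,*
$$\mathbb E\|M_k\|_\star^q\le C_q\|B\|_\star^q, \tag{3}$$
$$\mathbb E|\operatorname{tr}M_k^p-\operatorname{tr}B^p|\le C_p\,k^{-1/2}\|B\|_\star^p. \tag{4}$$

*Proof.* Let $k\ge2$ and condition on $g_{k+1},\dots,g_n$. Write $M=M_k$ and $v=v_k$. If $M=0$, it stays zero. Otherwise we may assume $\|M\|_\star=1$ by homogeneity. We have
$$M_{k-1}=\tfrac k{k-1}(1-vv^*)M(1-vv^*).$$
Put $a_j=v^*M^jv$. Then $|a_j|\le1$, and $\mathbb Ea_j^2\le Ck^{-2}$ by Lemma 5(iii) and (2).

The expansion of $\operatorname{tr}((1-vv^*)M)^p$ consists of $\operatorname{tr}M^p-pa_p$ and signed products of at least two of $a_1,\dots,a_p$. Therefore
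$$D_p:=\operatorname{tr}M_{k-1}^p-\operatorname{tr}M^p=p\big(k^{-1}\operatorname{tr}M^p-a_p\big)+O_p\Big(k^{-2}+\sum_{j=1}^pa_j^2\Big).$$
By Lemma 5(iii),
$$|D_p|\le C_p,\qquad|\mathbb ED_p|\le C_pk^{-3/2},\qquad\mathbb ED_p^2\le C_pk^{-2}. \tag{5}$$

Now $\|M_{k-1}\|_\star^2=1+\eta$, where $\eta=2D_1\operatorname{tr}M+D_1^2+D_2$ also obeys the three bounds (5). Hence $\mathbb E(1+\eta)^q\le1+C_qk^{-3/2}$. The product of these bounds over $k$ converges, which proves (3).

For (4), write the sum of the increments from $n$ down to $k$ as a martingale plus its compensator. By (3) and (5), the compensator has $L^1$ norm at most $C\|B\|_\star^p\sum_{j>k}j^{-3/2}$. The martingale has second moment at most $C\|B\|_\star^{2p}\sum_{j>k}j^{-2}$. ∎

## 3. Invariant factors

### Corners

Let $U$ be an independent Haar unitary matrix and put $B^{[k]}=n(U^*BU)_{[k]}$. For Gaussian $\xi$, the vectors $\mathbf p(M_k)$ and $\mathbf p(B^{[k]}/k)$ have the same law. So (3) and (4) hold for $B^{[k]}/k$.

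Let $R$ be a deterministic matrix with $n\ge2$ rows. Applying (3) to a plane containing two given columns of $R$, and summing over pairs of columns, gives
$$\mathbb E\|R^*U^*BUR\|_2^2\le Cn^{-2}\|B\|_\star^2\|R\|_2^4. \tag{6}$$

The next lemma is a version of the Olshanski–Vershik approximation theorem [OV].

**Lemma 7.** *A random sequence $B_n$ is convergent if and only if, for each $k$, $B_n^{[k]}$ has a limit in law $\mathbf B_k$. The law of the limit $\psi$ of $\psi_{B_n}$ and the laws of the corner limits $\mathbf B_k$ determine each other. Moreover, $\mathbb P(\mathbf B_k=0)\to\mathbb P(\psi\equiv1)$ as $k\to\infty$.*

*Proof.* Let $\Gamma$ be an $n\times k$ standard complex Gaussian matrix. Then $\Gamma(\Gamma^*\Gamma)^{-1/2}$ is a Haar isometry and $\Gamma^*\Gamma/n\to I$. For Hermitian $T$ with eigenvalues $t_l$,
$$\mathbb Ee^{i\operatorname{tr}(T\Gamma^*B_n\Gamma)}=\mathbb E\prod_l\psi_{B_n}(it_l)^{-1},\qquad|\psi_{B_n}(it_l)|\ge1.$$
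By Lévy's theorem, convergence of $B_n$ gives corner limits determined by the law of $\psi$.

Conversely, (4) gives a fixed $k$ such that, conditionally on $B_n$, the inequality $\|B_n^{[k]}/k\|_\star\ge\|B_n\|_\star/2$ has probability at least $1/2$. So convergence of the corners makes $\|B_n\|_\star$ tight. By (4) again, every subsequential limit of $\mathbf p(B_n)$ is the limit in law of $\mathbf p(\mathbf B_k/k)$ as $k\to\infty$.

This also gives $\limsup_k\mathbb P(\mathbf B_k=0)\le\mathbb P(\psi\equiv1)$. For the reverse inequality, (3) gives
$$\mathbb P(\|B_n^{[k]}\|\le\sqrt\varepsilon)\ge\mathbb P(\|B_n\|_\star<\varepsilon)-Ck\sqrt\varepsilon .$$
Let $n\to\infty$ and then $\varepsilon\to0$. ∎

### Pivots

We need the spherical transform of [KK, K2], and include the short proofs.

For a $k\times k$ Hermitian matrix $A$, define the *pivots* $d_1,\dots,d_k$ by requiring $d_j\cdots d_k$ to be the principal minor on the indices $j,\dots,k$. They are a.s. defined and nonzero if $A$ is invariant and invertible. Jacobi's identity gives
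$$d_1\cdots d_j=1/\det(A^{-1})_{[j]}.$$
For characters $\chi_j(x)=|x|^{it_j}\operatorname{sgn}(x)^{\epsilon_j}$ of $\mathbb R^*$, put $\mathcal S_A(\chi)=\mathbb E\prod_j\chi_j(d_j)$. Write $\Theta_\chi(a)$ for this quantity when $A=U^*\operatorname{diag}(a)U$. It is bounded by one, and is continuous on $(\mathbb R^*)^k$ by dominated convergence.

**Lemma 8.** *(i) For distinct $a_i$,*
$$\Theta_\chi(a)=c(\chi)\frac{\det[a_i^{j-1}\chi_j(a_i)]}{\Delta(a)},\qquad c(\chi)=\prod_{j<l}\frac{l-j}{l-j+i(t_l-t_j)}.$$

*(ii) A finite symmetric signed measure on $(\mathbb R^*)^k$ is determined by its integrals against the $\Theta_\chi$.*

*(iii) If $\Lambda>0$ and an invertible $A$ are independent and invariant, then $\mathcal S_{\Lambda^{1/2}A\Lambda^{1/2}}=\mathcal S_\Lambda\mathcal S_A$.*

*Proof.* (i) Use induction on $k$, writing
$$\prod_j\chi_j(d_j)=\chi_1(\det A)\prod_{j\ge2}(\chi_j/\chi_1)(d_j).$$
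The lower right block of size $k-1$ is invariant. Its eigenvalues have density $(k-1)!\Delta(b)/\Delta(a)$ on $a_1<b_1<\dots<b_{k-1}<a_k$ [Br]. Insert the formula for $k-1$ and integrate row by row. The function $b^{j-2}(\chi_j/\chi_1)(b)$ has the continuous antiderivative $b^{j-1}(\chi_j/\chi_1)(b)/(j-1+i(t_j-t_1))$. This gives the formula for $k$.

(ii) For $f\in C_c^\infty(\mathbb R^*)$, Fourier inversion gives $f=\int\hat f(\chi)\chi\,d\chi$ with $\hat f$ rapidly decreasing. By (i) and continuity,
$$\prod_if(a_i)=\int\Theta_\chi(a)\,c(\chi)^{-1}\prod_j\hat f(\chi_j)\,d\chi_j .$$
Since $1/c(\chi)$ is a polynomial, Fubini's theorem applies. The integrals of all products $\prod f(a_i)$ determine a symmetric measure, by polarisation.

(iii) Write $\Lambda=TT^*$ with $T$ upper triangular. Then $\Lambda^{1/2}A\Lambda^{1/2}$ has the law of $TAT^*$, and $d_j(TAT^*)=|T_{jj}|^2d_j(A)=d_j(\Lambda)d_j(A)$. ∎

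Call an invariant $k\times k$ matrix $\Lambda>0$ a *$\mu$-matrix* if its pivots are independent with laws $\lambda^{j-1}\mu(d\lambda)/m(j-1)$. Equivalently,
$$\mathcal S_\Lambda(\chi)=\prod_j\frac{m(j-1+it_j)}{m(j-1)}.$$
By Lemma 8(ii), its law is unique.

If $G_n$ is a Pólya ensemble, then $G_nG_n^*$ is an $\omega_n$-matrix. To see this, apply Lemma 8(i), Andréief's identity and $\int\lambda^{s-1}(-\lambda\partial)^j\omega_n=s^j\int\lambda^{s-1}\omega_n$. The resulting Vandermonde determinant in $s_l=l+it_l$ cancels $c(\chi)$ up to a constant.

**Proposition 9.** *Let $G_n$ be of type (P) with weight $\mu$. Then $\mu$-matrices $\Lambda_k$ exist in every size $k$. If $B_n$ is independent of $G_n$ and convergent, with corner limits $\mathbf B_k$, then $G_n^{-*}B_nG_n^{-1}$ is convergent with corner limits*
$$\Lambda_k^{-1/2}\,\mathbf B_k\,\Lambda_k^{-1/2},\qquad\Lambda_k\text{ independent of }\mathbf B_k. \tag{7}$$
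*The same conclusion holds for $G_n=\Lambda_n^{1/2}U$, whenever $\mu$-matrices $\Lambda_n$ exist in every size.*

*Proof.* Let $S_n=((G_nG_n^*)^{-1})_{[k]}$. By Jacobi's identity, $S_n^{-1}$ has the same first $k$ pivots as $G_nG_n^*$. These converge in law to independent positive variables with the laws $\lambda^{j-1}\mu(d\lambda)/m(j-1)$.

Each diagonal entry of $S_n$ has the law of $1/d_1$, so $S_n$ is tight. Every subsequential limit is positive definite, and its inverse is a $\mu$-matrix. Thus $S_n\Rightarrow\Lambda_k^{-1}$.

The matrix $G_n^{-*}B_nG_n^{-1}$ is invariant. Its corner, multiplied by $n$, is $nV^*B_nV$ with $V=G_n^{-1}E_k$. By bi-invariance, $V$ has the law of $UE_kS_n^{1/2}$ with $U$ independent and Haar. So this corner has the law of $S_n^{1/2}B_n^{[k]}S_n^{1/2}$, with independent factors. Apply Lemma 7. ∎

## 4. Factors with i.i.d. entries

**Lemma 10 (sampling).** *Fix $L$ and $p$. Let $Y$ be Hermitian of size $n$, with*
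$$n^{-1}\sum_i|Y_{ii}|^{3/2}+n^{-2}\sum_{i,j}|Y_{ij}|^3\le L. \tag{8}$$
*Let $Y_I$ be the principal submatrix on a uniformly random set $I$ of $l$ indices. Then $\operatorname{tr}(Y_I/l)^p-\operatorname{tr}(Y/n)^p\to0$ in probability as $l\to\infty$, uniformly in $n\ge l$ and $Y$.*

*Proof.* Write $Y=Y'+Y''$, where $Y'$ keeps the entries of modulus at most $t\ge1$. Treating diagonal and off-diagonal entries separately gives
$$\|Y''/n\|_\star,\ \ \mathbb E\|Y_I''/l\|_\star\ \le\ \frac2n\sum_i|Y''_{ii}|+\Big(\frac1{n^2}\sum_{i\ne j}|Y''_{ij}|^2\Big)^{1/2}\le C_L\,t^{-1/2}.$$
In the same way, $\|Y/n\|_\star$ and $\mathbb E\|Y_I/l\|_\star$ are at most $C_L$. By (2), it suffices to treat $Y'$ for fixed $t$.

Now $\operatorname{tr}(Y_I'/l)^p$ is the average of $Y'_{i_1i_2}\cdots Y'_{i_pi_1}$ over $I^p$. Consider $2p$ independent draws from the random set $I$. Their law is within $C_p/l$, in total variation, of that of $2p$ independent draws from $\{1,\dots,n\}$. Comparing first and second moments gives
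$$\mathbb E|\operatorname{tr}(Y'_I/l)^p-\operatorname{tr}(Y'/n)^p|^2\le C_pt^{2p}/l.\qquad∎$$

**Proposition 11.** *Let $G_n$ be of type (I), and let $B_n$ be independent and convergent. Then $G_n$ is invertible with probability tending to one. The sequence $G_n^{-*}B_nG_n^{-1}$ is convergent, with the same limit as for Ginibre $G_n$.*

The Ginibre limit exists by Proposition 9, since the Ginibre ensemble is of type (P) with $\omega_n=e^{-\lambda}$.

*Proof.* Write $G=G_n$, $B=B_n$ and $Y=nG^{-*}BG^{-1}$. Let $G_{\le l}$ denote the first $l$ rows of $G$.

**Step 1: the corners of $Y$.** Apply (3) with $q=6$ to the matrices $e_je_j^*$. A union bound gives, for fixed $l$,
$$\mathbb P\big(\max_j(P_l)_{jj}>n^{-1/2}\big)\le C_l\,n^{-2}. \tag{9}$$
Choose an $n\times l$ isometry $N$ onto the range of $P_l$, measurably in $P_l$. Put
$$Z_{n,l}=G_{\le l}N,\qquad T_{n,l}=\tfrac nlN^*BN .$$

Given $N$ and $B$, the rows of $Z_{n,l}$ are independent, with covariance $I$ and vanishing pseudo-covariance. The rows of $N$ have squared norms $(P_l)_{jj}$. By (9) and Lindeberg's theorem, the conditional law of $Z_{n,l}$ converges in probability to that of an $l\times l$ Ginibre matrix $Z_l$.

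If $P_kg_k\ne0$ for all $k>l$ and $Z_{n,l}$ is invertible, then $G$ is invertible. By Lemma 5(i),
$$\limsup_n\mathbb P(G\text{ is singular})\le\sum_{k>l}e^{-ck}$$
for every $l$. This proves the first claim.

From $GN=E_lZ_{n,l}$ we obtain
$$G^{-1}E_l=NZ_{n,l}^{-1},\qquad Y_{[l]}/l=Z_{n,l}^{-*}T_{n,l}Z_{n,l}^{-1}. \tag{10}$$
By (3), any subsequence has a further subsequence along which $T_{n,l}\Rightarrow T_l$ for every $l$. Along it, $Y_{[l]}/l\Rightarrow Z_l^{-*}T_lZ_l^{-1}$, with $Z_l$ independent of $T_l$.

By (4), the sequence $(T_l)_{l\ge1}$ is convergent with the same limit as $(B_n)$. Proposition 9, applied to this sequence, shows that $\mathbf p(Z_l^{-*}T_lZ_l^{-1})$ tends to the Ginibre limit as $l\to\infty$.

It remains to show that $\mathbf p(Y_{[l]}/l)-\mathbf p(Y/n)\to0$ in probability when $n\to\infty$ and then $l\to\infty$. The law of $Y$ is invariant under simultaneous permutations of rows and columns. By Lemma 10, it suffices to show that the left side of (8) is $O_P(1)$.

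**Step 2: the columns $x_i=G^{-1}e_i$.** We claim that
$$n^{-1}\sum_i\|x_i\|^4=O_P(1). \tag{11}$$
For $i>l$, run the construction of Section 2 with the vectors $g_j$, $j>l$, $j\ne i$. This gives a projection $\Pi_i$ distributed as $P_{l+1}$. Put $\beta_i=\|\Pi_ig_i\|^2$ and $r_i=\Pi_ig_i/\beta_i$. Then $g_j^*r_i=\delta_{ij}$ for all $j>l$, so
$$x_i=r_i-G^{-1}E_l\,G_{\le l}\,r_i,\qquad\|r_i\|^2=1/\beta_i. \tag{12}$$

Take $l=7$. By Lemma 5(ii) and (9),
$$\mathbb P(\beta_i\le1/t)\le Ct^{-8}\qquad(1\le t\le n^{1/4}).$$
Hence all $\beta_i$ exceed $n^{-1/4}$ with probability tending to one, and $\mathbb E\min(\beta_i^{-1},n^{1/4})^2\le C$. It follows that $n^{-1}\sum_i\|r_i\|^4=O_P(1)$.

The $r_i$ are independent of $G_{\le l}$. So the conditional expectation of $\|G_{\le l}r_i\|^4$ is at most $C\|r_i\|^4$. Finally, $\|G^{-1}E_l\|=O_P(1)$ by (10), which also covers the columns with $i\le l$. Now (12) gives (11).

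**Step 3: the entries of $Y$.** Run the construction with all rows except $i$ and $j$. This gives a projection $\Pi_{ij}$ of rank one or two. When $G$ is invertible, its range is spanned by $x_i$ and $x_j$. Thus
$$|Y_{ij}|=n|x_i^*Bx_j|\le w_{ij}\|x_i\|\|x_j\|,\qquad w_{ij}=n\|\Pi_{ij}B\Pi_{ij}\|.$$
By (3), $\mathbb E[w_{ij}^q\mid B]\le C_q\|B\|_\star^q$. Hölder's inequality and (11) give
$$\frac1{n^2}\sum_{i,j}|Y_{ij}|^3\le\Big(\frac1{n^2}\sum_{i,j}w_{ij}^{12}\Big)^{1/4}\Big(\frac1n\sum_i\|x_i\|^4\Big)^{3/2}=O_P(1),$$
$$\frac1n\sum_i|Y_{ii}|^{3/2}\le\Big(\frac1n\sum_iw_{ii}^6\Big)^{1/4}\Big(\frac1n\sum_i\|x_i\|^4\Big)^{3/4}=O_P(1).\qquad∎$$

**Proof of Theorem 1.** Apply Propositions 9 and 11 to one factor at a time. Each factor acts on the corner limits by (7).

Let $\Lambda$ and $\Lambda'$ be the independent matrices in (7) for two successive factors. Put $\Lambda''=\Lambda^{1/2}\Lambda'\Lambda^{1/2}$. By Lemma 8(iii), this is the matrix associated with the convolution of the two weights. Moreover, $\Lambda'^{-1/2}\Lambda^{-1/2}=V\Lambda''^{-1/2}$ with $V$ unitary, and the invariance of $\mathbf B_k$ absorbs $V$.

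By induction, $\mu$-matrices exist in every size, and (7) holds for every admissible $G_n$ and every independent convergent $B_n$. Take $B_n=A_n^{-1}$ and use Lemma 7. ∎

## 5. The condition $(\mathrm S_\tau)$

Let $\mathcal C_n$ be the Cauchy ensemble, with density proportional to $\det(1+\mathcal C^2)^{-n}$ on Hermitian matrices. By Hua's theorem, $(\mathcal C_n)_{[k]}$ has the law of $\mathcal C_k$; see [BO]. Define
$$A_n^\tau=n(\operatorname{Re}\tau+\operatorname{Im}\tau\,\mathcal C_n)^{-1}.$$
By Lemma 7, $A_n^\tau$ converges at the origin. Call the limit $\zeta_\tau$. The corner limits of $(A_n^\tau)^{-1}$ are the a.s. invertible matrices $\mathbf B_k^\tau=\operatorname{Re}\tau+\operatorname{Im}\tau\,\mathcal C_k$.

A *polynomial ensemble* has eigenvalue density proportional to $\Delta(a)\det[w_j(a_i)]$. It is determinantal. Its kernel is the unique function $k(x,y)=\sum_{j<n}x^jq_j(y)$, with $q_j\in\operatorname{span}(w_1,\dots,w_n)$, such that $\int k(x,y)y^j\,dy=x^j$ for $0\le j<n$.

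For $\operatorname{Im}\tau>0$, the eigenvalue density of $A_n^\tau$ is proportional to $\Delta(a)^2\prod_i|1-\tau a_i/n|^{-2n}$. Its kernel is
$$k_n(x,y)=\frac1{2\pi i(y-x)}\left[\Big(\frac{1-xt/n}{1-yt/n}\Big)^n\right]_{t=\bar\tau}^{t=\tau}=\frac1{2\pi i}\int_{\bar\tau}^\tau\frac{(1-xt/n)^{n-1}}{(1-yt/n)^{n+1}}\,dt. \tag{13}$$
Indeed, the middle expression is $|1-\tau y/n|^{-2n}$ times a polynomial of degree less than $n$ in each variable. To check the reproducing property, take $\operatorname{Im}x>0$. Close the $y$-contour upwards for the $\tau$ term, which gives $x^j$. Close it downwards for the $\bar\tau$ term, which gives $0$.

The next lemma is close to results of Aizenman and Warzel [AW]; see also [CNN].

**Lemma 12.** *$A_n$ satisfies $(\mathrm S_\tau)$ if and only if it converges at the origin to $\zeta_\tau$.*

*Proof.* We first check $(\mathrm S_\tau)$ for $A_n^\tau$. This is immediate for real $\tau$, so let $\operatorname{Im}\tau>0$. The kernel (13) converges locally uniformly to
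$$e^{(y-x)\operatorname{Re}\tau}\,\frac{\sin((x-y)\operatorname{Im}\tau)}{\pi(x-y)},$$
which gives (S1).

For (S2), put $\sigma=n/\bar\tau$, $z=iR$ and $w=(\sigma-z)/(\bar\sigma-z)$, so that $|w|<1$. The Cayley transform $U=(A_n^\tau-\sigma)(A_n^\tau-\bar\sigma)^{-1}$ is Haar distributed, and
$$\operatorname{tr}(A_n^\tau-z)^{-1}=\frac1{\bar\sigma-z}\Big(n+(w-1)\sum_{j\ge1}w^{j-1}\operatorname{tr}U^{-j}\Big).$$
The traces are centred and orthogonal, with $\mathbb E|\operatorname{tr}U^j|^2=\min(j,n)$ [DE]. So the mean tends to $\tau$, and the variance is at most
$$\frac{|1-w|^2}{|\bar\sigma-z|^2(1-|w|^2)^2}=\frac1{4R^2}.$$

Next, $\operatorname{tr}(A-z)^{-1}=-\phi_A'(z)/\phi_A(z)$. So for a sequence converging at the origin, $(\mathrm S_\tau)$ depends only on the limit law. This proves the "if" part.

Now assume $(\mathrm S_\tau)$. Let $a_i$ be the eigenvalues of $A_n$, $d=\min|a_i|$ and $s=\operatorname{tr}(A_n-iR)^{-1}$. By (S1), $1/d=O_P(1)$. We have
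$$\sum a_i^{-2}\le(1+R^2/d^2)\frac{\operatorname{Im}s}R,\qquad\Big|\sum a_i^{-1}-s\Big|\le R\sum a_i^{-2}.$$
Hence (S2) makes $\|A_n^{-1}\|_\star$ tight.

Any subsequential limit $\phi$ lies in the Laguerre–Pólya class. Therefore
$$-\frac{\phi'(z)}{\phi(z)}=\alpha+\beta z+\sum_a\Big(\frac1{a-z}-\frac1a\Big),$$
where $a$ runs over the zeros and $\sum a^{-2}<\infty$. At $z=iR$ the sum is $o(R)$ a.s., while the left side tends to $\tau$ in probability. So $\beta=0$, and $\tau-\alpha$ is the limit in probability of the sum. The law of $\phi$ is thus determined by $\tau$ and the law of its zeros. The same reasoning applies to $\zeta_\tau$, so the two laws agree. ∎

Define $\Phi_{\mu,\tau}$ as the limit that Theorem 1 assigns to $\mu$ and $\zeta_\tau$. Lemma 12 proves (a) $\Rightarrow$ (b) in Theorem 2.

## 6. The zeros of $\Phi_{\mu,\tau}$

Put $\Omega w(y)=\int w(y/\lambda)\lambda^{-1}\mu(d\lambda)$. The following transformation rule is due to Kieburg [K2] for Pólya ensembles.

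**Lemma 13.** *Let $A$ be invariant of size $k$, with eigenvalue density $\Delta(a)\det[w_j(a_i)]$, where $\int(1+|a|)^{k-1}|w_j|<\infty$. Let $\Lambda$ be an independent $\mu$-matrix. Then $\Lambda^{1/2}A\Lambda^{1/2}$ has eigenvalue density $\Delta(y)\det[\Omega w_j(y_i)]/\prod_{j<k}m(j)$.*

*Proof.* Lemma 8(i) and Andréief's identity give
$$\mathcal S_A(\chi)=k!\,c(\chi)\det\Big[\int a^{l-1}\chi_l(a)w_j(a)\,da\Big]_{l,j}.$$
Replacing each $w_j$ by $\Omega w_j$ multiplies row $l$ by $m(l-1+it_l)$. Apply Lemma 8(iii) and (ii). ∎

**Lemma 14.** *The function $m$ has no zeros in $\operatorname{Re}z\ge0$. The function $Q$ continues analytically to the universal cover of $\mathbb C\setminus\{0\}$.*

*Proof.* Let $f$ be the density of $\log\lambda$ plus an independent standard normal variable, where $\lambda\sim\mu$. For $u_1<\dots<u_k$, apply Lemma 13 with
$$w_j(a)\propto a^{-1}e^{-(\log a-u_j)^2/2}\mathbf 1_{a>0}.$$
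These functions define a probability density because the Gaussian kernel is totally positive. We obtain $\det[f(x_i-u_j)]\ge0$ for all $x_1<\dots<x_k$ and all $k$.

Schoenberg's theorem [S] says that such a density has a Laplace transform of the form displayed below, near the imaginary axis. Dividing by $e^{z^2/2}$ preserves this form, so
$$m(z)=e^{\kappa z^2+\delta z}\prod_j\frac{e^{\delta_jz}}{1+\delta_jz},\qquad\kappa,\delta,\delta_j\in\mathbb R,\quad\sum\delta_j^2<\infty.$$
All $\delta_j\ge0$, because $m$ is holomorphic for $\operatorname{Re}z>0$. Also $\kappa\ge0$, because $|m(it)|\le1$ and $\sum\log(1+\delta_j^2t^2)=o(t^2)$. The formula shows that $m$ has no zeros.

Suppose $\pi/2\le|\arg w|\le3\pi/4$, and put $s=\operatorname{Re}w\le0$. Then $\operatorname{Re}w^2\le0$ and $|1+w|^2\ge1+2s+2s^2\ge e^{2s}$. Hence $|m(z)|\le e^{\delta\operatorname{Re}z}$ in these two sectors.

For $v>0$, Mellin inversion of the exponential gives
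$$Q(-v)=\frac1{2\pi i}\int_{i\mathbb R}\Gamma(1+z)\,m(z)\,v^{-1-z}\,dz.$$
By Stirling's formula we may rotate the two half-lines to $\arg z=\pm3\pi/4$. There $\Gamma(1+z)$ decays faster than any exponential. The integral is therefore entire in $\log v$. ∎

**Proposition 15.** *The zeros of $\Phi_{\mu,\tau}$ form the determinantal process with kernel (1).*

*Proof.* First let $\operatorname{Im}\tau>0$. By Proposition 9, $\Lambda_n^{1/2}A_n^\tau\Lambda_n^{1/2}$ converges at the origin to $\Phi_{\mu,\tau}$. By Lemma 13, its kernel is obtained from $k_n=\sum x^jq_j(y)$ as $\sum x^j\Omega q_j(y)/m(j)$.

Use the arc of (1) in (13); it avoids all the poles $t=n\lambda/y$. The kernel becomes
$$K_n(x,y)=\frac1{2\pi i}\int_{\bar\tau}^\tau J_n(xt)Q_n(yt)\,dt,$$
where
$$J_n(u)=\sum_{j<n}\binom{n-1}j\frac{(-u/n)^j}{m(j)},\qquad Q_n(u)=\int\Big(1-\frac u{n\lambda}\Big)^{-n-1}\frac{\mu(d\lambda)}\lambda .$$
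Since $m(j)\ge m(1)^j$, we have $J_n\to J$ locally uniformly. The function $Q_n$ is holomorphic on $\mathcal D=\mathbb C\setminus[0,\infty)$. For $u<0$ its integrand is at most $1/|u|$, so $Q_n(u)\to Q(u)$.

We extend this convergence to $\mathcal D$ by positivity. The function $F_n(u)=\int_{-1}^uJ_nQ_n$ is holomorphic on $\mathcal D$ and real on the negative axis. For every $\tau$ in the upper half-plane,
$$\operatorname{Im}F_n(\tau)=\pi K_n(1,1)\ge0,$$
because $K_n(x,x)$ is a one-point density, continuous at $x=1$. The Nevanlinna representation therefore gives
$$F_n'(u)=b_n+\int_{[0,\infty)}\frac{\rho_n(ds)}{(s-u)^2},\qquad b_n\ge0,\quad\rho_n\ge0 .$$
Consequently
$$|J_n(u)Q_n(u)|\le J_n(-1)Q_n(-1)\sup_{s\ge0}\frac{(s+1)^2}{|s-u|^2}.$$

Apply the maximum principle on small circles avoiding the zeros of $J$. It shows that the $Q_n$ are locally uniformly bounded on $\mathcal D$. By Vitali's theorem, $Q_n\to Q$ locally uniformly on $\mathcal D$.

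Thus $K_n\to K_{\mu,\tau}$ locally uniformly on $(\mathbb R^*)^2$. This identifies all correlation functions of the limit, and they determine its law by Hadamard's inequality. There is no point at $0$, since $\Phi_{\mu,\tau}(0)=1$.

For real $\tau$, use $A_n^{\tau+i\varepsilon_n}$ with $\varepsilon_n\downarrow0$. The corner limits of its inverse are $\tau I$, so the product still converges at the origin to $\Phi_{\mu,\tau}$. By Lemma 14, $K_{\mu,\tau+i\varepsilon}\to K_{\mu,\tau}$ locally uniformly. If $\varepsilon_n$ decreases slowly enough, the kernels therefore converge locally uniformly to $K_{\mu,\tau}$. ∎

This proves (b) $\Rightarrow$ (c).

## 7. The converse implications

**Lemma 16.** *Suppose an admissible $G_n$ has a factor of type (I), and $B_n$ is independent and convergent. Then the limit of $\psi_{G_n^{-*}B_nG_n^{-1}}$ is a.s. the absolutely convergent product $\prod(1-z/x)$ over its zeros $x$.*

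*Proof.* By (7), we may reorder the factors and assume that the leftmost one is Ginibre. Absorbing the other factors into $B=B_n$, we may assume that $G=G_n$ is Ginibre.

For $1\le l<n$, let $R$ have columns $0,\dots,0,r_{l+1},\dots,r_n$, as in (12). Then $G^{-1}-R$ has rank at most $l$. So $G^{-*}BG^{-1}-R^*BR$ has rank at most $2l$.

The law of $R$ is invariant under left multiplication by unitaries. Each $\beta_i$ is a Gamma variable of shape $l+1$, so $\mathbb E\|R\|_2^2\le n/l$. Let $\sigma_1\ge\sigma_2\ge\cdots$ be the singular values of $G^{-*}BG^{-1}$. By (6),
$$\mathbb E[\sigma_{3l}\mid B]\le l^{-1/2}\,\mathbb E[\|R^*BR\|_2\mid B]\le Cl^{-3/2}\|B\|_\star .$$
Also $\sigma_1=O_P(1)$. So the eigenvalue sequences, ordered by decreasing modulus and padded with zeros, are tight in $\ell^1$. The map $b\mapsto\prod_j(1-zb_j)$ is continuous on $\ell^1$, and the claim follows. ∎

**End of the proof of Theorem 2.** Assume (b), or assume (c) with a factor of type (I). In both cases $A_n$ is invertible with probability tending to one.

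*Tightness.* Write
$$X_n^{-1}=\|A_n^{-1}\|_\star\,T_n,\qquad T_n=G_n^{-*}\hat B_nG_n^{-1},\qquad\hat B_n=A_n^{-1}/\|A_n^{-1}\|_\star .$$
Any subsequence has a further one along which $\hat B_n$ is convergent. The limit of $\psi_{\hat B_n}$ is a.s. not the constant $1$, since $\|\hat B_n\|_\star=1$. By (7) and the last assertion of Lemma 7, the same holds for the limit of $\psi_{T_n}$.

Hence $1/\|T_n\|_\star=O_P(1)$. With a factor of type (I), Lemma 16 shows that this limit has a zero, so even $1/\|T_n\|=O_P(1)$.

Under (b), $\|X_n^{-1}\|_\star$ is tight. Under (c), $\|X_n^{-1}\|$ is tight, because the limit process has no point at $0$. In either case $\|A_n^{-1}\|_\star$ is tight.

*Identification.* Take any subsequence along which $A_n^{-1}$ is convergent, with corner limits $\mathbf B_k$. Along it, $X_n$ converges at the origin, and the limit is $\Phi_{\mu,\tau}$. Under (b) this is the hypothesis. Under (c) it follows from Lemma 16, since both functions are the products over their zeros. By (7),
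$$\Lambda_k^{-1/2}\mathbf B_k\Lambda_k^{-1/2}\overset d=\Lambda_k^{-1/2}\mathbf B_k^\tau\Lambda_k^{-1/2}.$$
In particular $\mathbf B_k$ is a.s. invertible. Taking inverses and using Lemma 8(iii) gives
$$\mathcal S_{\Lambda_k}\mathcal S_{\mathbf B_k^{-1}}=\mathcal S_{\Lambda_k}\mathcal S_{(\mathbf B_k^\tau)^{-1}}.$$
By Lemma 14, $\mathcal S_{\Lambda_k}$ never vanishes. Lemma 8(ii) now gives $\mathbf B_k\overset d=\mathbf B_k^\tau$ for every $k$.

So every subsequential limit of $\phi_{A_n}$ has the law of $\zeta_\tau$. Lemma 12 gives (a). ∎

## 8. Wigner matrices and the counterexample

**Proof of Corollary 3.** (i) We verify $(\mathrm S_\tau)$. Let $s_n$ and $s$ be the Stieltjes transforms of the empirical spectral law of $W_n/\sqrt n$ and of the semicircle law. Then
$$\operatorname{tr}(A_n-iR)^{-1}=s_n(x+iR/n),\qquad s(x+iR/n)\to\tau\ne0.$$

For $|x|\le2$, Theorem 1(i) of [CMS], with $q=1$, gives
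$$\mathbb P\big(|s_n(x+iR/n)-s(x+iR/n)|\ge\varepsilon\big)\le\frac C{\varepsilon R}$$
for every large fixed $R$ and all large $n$. This is (S2).

For $|x|<2$, the rescaled correlation functions at the fixed energy $x$ converge vaguely to those of the sine process [TV2]. This gives (S1).

For $|x|=2$, any fixed number of extreme eigenvalues converge jointly, on the scale $n^{-2/3}$, to the corresponding points of the Airy process [EYY]. That process is locally finite and a.s. has no point at $0$. So a window of width $O(1/n)$ around $x$ is empty with probability tending to one. This gives (S1).

For $|x|>2$, both conditions follow from the semicircle law and $\|W_n\|/\sqrt n\to2$.

(ii) Apply Theorem 1 to $A_n=nI$, for which $\phi_{A_n}(z)\to e^{-z}$. ∎

**Proof of Theorem 4.** Let $G_n$ be the induced Ginibre ensemble with $\omega_n(\lambda)=\lambda^2e^{-\lambda}/2$. Its Mellin transform $\Gamma(s+2)/2$ satisfies the assumptions of [K].

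Let $q_j$ be $n$ times the $(j-\frac12)/n$ quantile of the semicircle law. Then $q_{n+1-j}=-q_j$ and $q_{j+1}-q_j\ge\pi$. Put $I_j=[q_j+\frac12,q_j+1]$. Let $A_n$ be the invariant polynomial ensemble with eigenvalue density proportional to
$$\Delta(a)\det[\mathbf 1_{I_j}(a_i)]\ge0 .$$
It has exactly one eigenvalue $a_j$ in each $I_j$. So $A_n/n$ obeys the semicircle law, and its limiting Green function is that of the GUE. The conjectured kernel is therefore $K_{\mu,i}$.

We have
$$|a_j|\ge c\big(1+|j-\tfrac{n+1}2|\big),\qquad|a_j^{-1}+a_{n+1-j}^{-1}|\le\frac2{|a_ja_{n+1-j}|}.$$
Hence $\|A_n^{-1}\|_\star\le C$ deterministically.

Each diagonal entry of $(G_nG_n^*)^{-1}$ has the law of $1/\lambda$ with $\lambda\sim\mu$. By Jensen's inequality, $n^{-2}\mathbb E\|G_n^{-1}\|_2^4\le\int\lambda^{-2}\mu(d\lambda)=\frac12$. Let $\tilde K_n$ be the kernel of $X_n$. By (6) and bi-invariance,
$$\int_{\mathbb R}\tilde K_n(x,x)\,\frac{dx}{x^2}=\mathbb E\operatorname{tr}X_n^{-2}\le C\qquad\text{for all }n. \tag{14}$$

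On the other hand, $\int\lambda^{-1}\mu(d\lambda)=\frac12$. So $Q$ is continuous on the closed left half-plane, with $Q(0)=\frac12$. Formula (1) then gives $K_{\mu,i}(x,x)\to1/(2\pi)$ as $x\to0$. Thus $\int K_{\mu,i}(x,x)x^{-2}dx=\infty$. By Fatou's lemma, pointwise convergence $\tilde K_n(x,x)\to K_{\mu,i}(x,x)$ would contradict (14). ∎
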